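\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tN}{\tilde{\mathbb{N}}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\qsym}{\mathrm{QSym}}
\newcommand{\wq}{\mathrm{WCQSym}}
\newcommand{\bwq}{\overline{\mathrm{WCQSym}}}
\newcommand{\bP}{\overline{P}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[An insertion identity for weak compositions]{An insertion identity for weak composition quasi-symmetric functions and free Rota-Baxter algebras}
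\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Thibon and Yu showed that the Hopf algebra $\wq$ of weak composition quasi-symmetric functions maps onto the Hopf algebra $\qsym$, described the kernel of this map, and realized the free commutative unitary Rota-Baxter algebra on one generator as a scalar extension of $\wq$. We give a short self-contained proof of these results over any commutative ring. The main step is one unitriangular identity for the quasi-shuffle product. It shows that the kernel of the linear projection onto $\qsym$ is an ideal with the stated generators, and the Hopf property of the projection then follows formally.
\end{abstract}

\subjclass[2020]{05E05, 16T30, 17B38}
\keywords{Quasi-symmetric functions, weak compositions, quasi-shuffle product, Rota-Baxter algebras, Hopf algebras}

\maketitle
\tableofcontents

\section{Introduction}

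This paper simplifies the proof of the main results of Guo, Thibon and Yu~\cite{GTY}, which relate quasi-symmetric functions to the free commutative unitary Rota-Baxter algebra $\sha(x)$ of weight $1$ on one generator.

Gessel's algebra $\qsym$ of quasi-symmetric functions~\cite{Ge} has a basis $M_\alpha$ indexed by compositions. It is a Hopf algebra~\cite{Eh,MR} whose product is the basic example of a quasi-shuffle product~\cite{Ho}. Rota-Baxter algebras go back to~\cite{Ba}, and the free commutative ones were constructed by Rota~\cite{Ro1}, by Cartier~\cite{Ca} and by Guo and Keigher~\cite{GK}. Rota~\cite{Ro2} proposed to view them as a generalization of symmetric functions. In this direction, $\qsym$ was located inside $\sha(x)$ in~\cite{EG}, and the nonunitary free algebra was realized by power series in~\cite{GYZ1}.

To reach all of $\sha(x)$, Guo, Thibon and Yu replace the zero entries of a weak composition by a new exponent $\vep$. They obtain a Hopf algebra $\wq$ containing $\qsym$ and prove the following. (We use the numbering of the 2017 preprint.)
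\begin{enumerate}[(A)]
\item A signed deletion of the entries $\vep$ defines a surjective Hopf algebra homomorphism $\varphi:\wq\to\qsym$ \cite[Theorem 3.8]{GTY}.
\item The kernel of $\varphi$ has an explicit basis, and is generated as an ideal by the $M_\alpha$ with first entry $\vep$ \cite[Theorem 3.9, Corollary 3.12]{GTY}.
\item A scalar extension of $\wq$ is the free Rota-Baxter algebra $\sha(x)$. Hence $\sha(x)$ is a Hopf algebra, and $\qsym$ is a subalgebra and a Hopf quotient of its part $1\otimes\sha^+(x)$ \cite[Theorems 4.4 and 4.5, Corollary 4.6]{GTY}.
\end{enumerate}
These results have been developed further for peak functions~\cite{Li}, for ordinary power series~\cite{GYZ2} and for several generators~\cite{GGP}. In~\cite{GTY2}, the map $\varphi$ is lifted to a Hopf algebra of signed permutations, with the help of signed $P$-partitions.

Most of the work lies in (A) and (B), for which \cite{GTY} uses six lemmas. There $\varphi$ is checked against the product by induction and a case analysis, then against the coproduct, and then against the antipode by a binomial summation. The generators of the kernel are found afterwards by further nested inductions.

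Our proof runs in the opposite order. We prove (B) first, for $\varphi$ as a linear map, from the single identity in Lemma~\ref{lem:insert}. Then $\varphi$ is the projection onto a subalgebra along an ideal, so it is multiplicative with no computation, and the rest of (A) needs only a look at the generators of that ideal. The closest earlier argument is \cite[Lemma 3.10]{GTY}, where the same product is expanded step by step, modulo the ideal, in a double induction. What we add is the closed form of this expansion and the observation that it gives both (A) and (B).

The paper is arranged as follows. Section~\ref{sec:wq} constructs the Hopf algebra $\wq$, Section~\ref{sec:phi} proves (A) and (B), and Section~\ref{sec:rb} proves (C). The arguments in Sections~\ref{sec:wq} and~\ref{sec:rb} are classical and are credited there. They are written out so that nothing, not even the freeness of $\sha(x)$, has to be quoted. The fundamental basis, also studied in~\cite{GTY}, plays no part in (A)--(C) and is not discussed.

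\smallskip\noindent
{\bf Convention.} The base ring $\bfk$ is any commutative ring with identity; it need not contain $\mathbb{Q}$. Algebras are commutative and unitary, and homomorphisms preserve the identity. We write $\PP=\{1,2,\dots\}$ and $\NN=\PP\cup\{0\}$.

\section{The Hopf algebra of weak composition quasi-symmetric functions}\label{sec:wq}

This section fixes the notation and adapts the standard proofs for $\qsym$ \cite{Eh,Ge,Ho,MR} to the exponent $\vep$.

\subsection{Monomial functions and their product}

Let $A=\{\vep\}\cup\PP$, with the addition of $\PP$ extended by
\[
a+\vep=\vep+a=a\qquad\text{for all } a\in A.
\]
The map $\theta:A\to\NN$ that fixes $\PP$ and sends $\vep$ to $0$ is an isomorphism of monoids. Adjoining a new zero to $A$ gives the monoid $\tN=A\cup\{0\}$.

Let $X$ be a totally ordered set of commuting variables. A {\bf monomial} is a formal product of finitely many distinct variables with exponents in $A$, the other variables having exponent $0$. Monomials are multiplied by adding exponents in $\tN$. Each monomial has only finitely many factorizations into two, so the possibly infinite linear combinations of monomials form an algebra $\bfk[[X]]_{\tN}$.

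Let $\calc$ be the set of {\bf words} in the alphabet $A$, including the empty word $\emptyset$. These are the $\tN$-compositions of~\cite{GTY}, and $\theta$ identifies them with weak compositions. Concatenation is written as juxtaposition and extended bilinearly to the free module $\bfk\calc$. The {\bf quasi-shuffle product} is the bilinear product on $\bfk\calc$ given by $\emptyset*\alpha=\alpha*\emptyset=\alpha$ and
\begin{equation}\label{eq:qsh}
a\alpha*b\beta=a(\alpha*b\beta)+b(a\alpha*\beta)+(a+b)(\alpha*\beta)
\end{equation}
for $a,b\in A$ and $\alpha,\beta\in\calc$. Here $a+b$ is a single letter, and concatenation takes precedence over $*$.

For a word $\alpha=\alpha_1\cdots\alpha_k$, put
\[
M_\alpha(X)=\sum_{y_1<\cdots<y_k\text{ in }X}y_1^{\alpha_1}\cdots y_k^{\alpha_k},\qquad M_\emptyset(X)=1,
\]
and extend this notation linearly to $\alpha\in\bfk\calc$.

\begin{lemma}\label{lem:prod}
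For every $X$ and all words $\alpha,\beta$, we have $M_\alpha(X)M_\beta(X)=M_{\alpha*\beta}(X)$.
\end{lemma}

\begin{proof}
We use induction on the total length, the case of an empty word being clear. Let $X_y$ be the set of variables greater than $y$, so that $M_{a\alpha}(X)=\sum_y y^aM_\alpha(X_y)$. Then
\[
M_{a\alpha}(X)M_{b\beta}(X)=\sum_{y,z}y^az^bM_\alpha(X_y)M_\beta(X_z).
\]
The parts of this sum with $y<z$, $y>z$ and $y=z$ are
\[
\sum_y y^a(M_\alpha M_{b\beta})(X_y),\quad
\sum_z z^b(M_{a\alpha}M_\beta)(X_z),\quad
\sum_y y^{a+b}(M_\alpha M_\beta)(X_y).
\]
By induction, they give the three terms of Eq.~\eqref{eq:qsh}.
\end{proof}

From now on $X=\{x_1<x_2<\cdots\}$ and $M_\alpha=M_\alpha(X)$. The $M_\alpha$ are linearly independent, since $x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ occurs only in $M_\alpha$, with coefficient $1$. Their span $\wq$ is the algebra of {\bf weak composition quasi-symmetric functions}. By Lemma~\ref{lem:prod}, the map $\alpha\mapsto M_\alpha$ is an isomorphism from $(\bfk\calc,*)$ to $\wq$. In particular, $*$ is associative and commutative. The words without $\vep$ span the subalgebra $\qsym$.

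\subsection{The coproduct and the antipode}

Let $\alpha^r$ be the reversal of a word $\alpha$ of length $k$. For a composition $J=(j_1,\dots,j_l)$ of $k$, written $J\models k$, cut $\alpha^r$ into consecutive blocks of lengths $j_1,\dots,j_l$ and add up each block. Denote the resulting word by $J\circ\alpha^r$.

\begin{prop}\label{prop:hopf}
The algebra $\wq$ is a Hopf algebra, and $\qsym$ is a Hopf subalgebra. The counit is the constant term $\ct$, and for $\alpha=\alpha_1\cdots\alpha_k$,
\begin{align*}
\Delta(M_\alpha)&=\sum_{\alpha=\beta\gamma}M_\beta\otimes M_\gamma,\\
S(M_\alpha)&=(-1)^k\sum_{n_1\geq\cdots\geq n_k}x_{n_1}^{\alpha_1}\cdots x_{n_k}^{\alpha_k}
=(-1)^k\sum_{J\models k}M_{J\circ\alpha^r}.
\end{align*}
\end{prop}

\begin{proof}
Clearly $\Delta$ is coassociative with counit $\ct$, and $\ct$ is multiplicative. Let $Y$ be a second copy of $X$, placed after $X$. Then
\[
M_\alpha(X\sqcup Y)=\sum_{\alpha=\beta\gamma}M_\beta(X)M_\gamma(Y).
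\]
Thus the injective algebra homomorphism $M_\beta\otimes M_\gamma\mapsto M_\beta(X)M_\gamma(Y)$ turns $\Delta$ into the map $M_\alpha\mapsto M_\alpha(X\sqcup Y)$, which is multiplicative by Lemma~\ref{lem:prod}.

The two expressions for $S$ agree, by grouping equal indices. For $k\geq1$, expand
\[
\sum_{i=0}^kS(M_{\alpha_1\cdots\alpha_i})M_{\alpha_{i+1}\cdots\alpha_k}.
\]
A sequence $(n_1,\dots,n_k)$ contributes $(-1)^ix_{n_1}^{\alpha_1}\cdots x_{n_k}^{\alpha_k}$ for each $i$ with $n_1\geq\cdots\geq n_i$ and $n_{i+1}<\cdots<n_k$. If such an $i$ exists, then $n_1\geq\cdots\geq n_m<\cdots<n_k$ for a unique $m$, and the possible values of $i$ are $m-1$ and $m$. So the sum is zero. Interchanging $\geq$ and $<$ proves the other antipode identity. Finally, $\Delta$ and $S$ create no letter $\vep$, so they restrict to $\qsym$.
\end{proof}

\section{The Hopf algebra surjection onto $\qsym$}\label{sec:phi}

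In this section we identify $\wq$ with $(\bfk\calc,*)$ and write $\alpha$ for $M_\alpha$. Let $\ell_\vep(\alpha)$ be the number of letters $\vep$ in a word $\alpha$, and let $\overline{\alpha}$ be the word left when they are deleted. The map of~\cite{GTY} is the linear map
\[
\varphi:\wq\to\qsym,\qquad
\varphi(\alpha)=\begin{cases}
0,&\text{if $\alpha$ begins with $\vep$},\\
(-1)^{\ell_\vep(\alpha)}\,\overline{\alpha},&\text{otherwise}.
\end{cases}
\]
It is the identity on $\qsym$, so $\wq=\qsym\oplus\ker\varphi$ as modules.

\subsection{The insertion identity}

For words $\alpha$ and $\beta$, define
\[
r(\alpha,\beta)=\begin{cases}
\vep\beta,&\alpha=\emptyset,\\
\alpha\vep\beta+\alpha\beta,&\alpha\neq\emptyset,
\end{cases}
\]
and extend linearly in $\beta$.

\begin{lemma}\label{lem:insert}
For all words $\alpha$ and $\beta$,
\begin{equation}\label{eq:insert}
\alpha*\vep\beta=\sum_{\alpha=\gamma\delta}r(\gamma,\delta*\beta).
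\end{equation}
\end{lemma}

The identity sorts the product by the position of the first letter of $\vep\beta$. That letter either follows a prefix $\gamma$ of $\alpha$ or is absorbed by the last letter of $\gamma$.

\begin{proof}
We use induction on the length of $\alpha$. For $\alpha=\emptyset$, both sides are $\vep\beta$. For $a\in A$, Eq.~\eqref{eq:qsh} and $a+\vep=a$ give
\[
a\alpha*\vep\beta=\vep(a\alpha*\beta)+a(\alpha*\beta)+a(\alpha*\vep\beta).
\]
Applying the induction hypothesis to the last term, we get
\[
a\alpha*\vep\beta=
\underbrace{\vep(a\alpha*\beta)}_{r(\emptyset,\,a\alpha*\beta)}
+\underbrace{a(\alpha*\beta)+a\vep(\alpha*\beta)}_{r(a,\,\alpha*\beta)}
+\sum_{\alpha=\gamma\delta,\ \gamma\neq\emptyset}r(a\gamma,\delta*\beta).
\]
This is Eq.~\eqref{eq:insert} for $a\alpha$.
\end{proof}

\subsection{The kernel and the Hopf property}

\begin{theorem}\label{thm:phi}
\begin{enumerate}[\rm(a)]
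\item The kernel of $\varphi$ is the ideal generated by the words beginning with $\vep$.
\item The map $\varphi$ is a surjective Hopf algebra homomorphism. Thus $\ker\varphi$ is a Hopf ideal, and $\qsym$ is a Hopf quotient as well as a Hopf subalgebra of $\wq$.
\item A basis of $\ker\varphi$ consists of the words beginning with $\vep$, together with the elements $\alpha-(-1)^{\ell_\vep(\alpha)}\overline{\alpha}$, where $\alpha$ contains $\vep$ but does not begin with it.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $I$ be the ideal in question, that is, the span of the products $\alpha*\vep\beta$. Let $K$ be the span of the elements $r(\alpha,\beta)$. We show that $\ker\varphi=K=I$.

By its definition, $\varphi$ vanishes on each $r(\alpha,\beta)$. Conversely, modulo $K$, a word beginning with $\vep$ is zero, and an $\vep$ in any later position can be deleted at the cost of a sign. Hence $f\equiv\varphi(f)\pmod K$ for all $f$, and so $\ker\varphi=K$.

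Eq.~\eqref{eq:insert} gives $I\subseteq K$. On its right hand side, the term with $\gamma=\alpha$ is $r(\alpha,\beta)$, and in every other term $\gamma$ is shorter than $\alpha$. Induction on the length of $\alpha$ therefore gives $r(\alpha,\beta)\in I$ for all $\beta$. So $K=I$.

(b) By (a), $\varphi$ is the projection onto the subalgebra $\qsym$ along the ideal $I$, so it is a surjective algebra homomorphism.

The algebra homomorphisms $(\varphi\otimes\varphi)\Delta$ and $\Delta\varphi$ agree on $\qsym$. Both vanish on the generators $\vep\beta$ of $I$, because every term of $\Delta(\vep\beta)$ has a tensor factor beginning with $\vep$. Hence they are equal. The same holds for $\ct\circ\varphi$ and $\ct$, so $\varphi$ is a bialgebra homomorphism. Like any such map between Hopf algebras, it commutes with the antipodes: $\varphi S$ is a left inverse and $S\varphi$ is a right inverse of $\varphi$ for convolution, so the two coincide.

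(c) The listed elements are the $\alpha-\varphi(\alpha)$ for the words $\alpha$ containing $\vep$. They span the image of $\id-\varphi$, which is $\ker\varphi$. They are linearly independent because $\varphi(\alpha)$ involves no word containing $\vep$.
\end{proof}

\section{The free Rota-Baxter algebra on one generator}\label{sec:rb}

A {\bf Rota-Baxter algebra of weight $1$} is an algebra $R$ with a linear operator $Q$ such that
\begin{equation}\label{eq:rb}
Q(f)Q(g)=Q(fQ(g))+Q(Q(f)g)+Q(fg)\qquad\text{for all }f,g\in R.
\end{equation}
Its homomorphisms are the algebra homomorphisms that commute with the operators. It is {\bf free on an element $x$} if, for every Rota-Baxter algebra of weight $1$ and every element $t$ of it, exactly one homomorphism sends $x$ to $t$.

Take a further variable $x_0$, and let $\bwq$ be the submodule of $\bfk[[\{x_0\}\cup X]]_{\tN}$ with basis $x_0^aM_\alpha$, where $a\in A$ and $\alpha\in\calc$. By Lemma~\ref{lem:prod},
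\[
(x_0^aM_\alpha)(x_0^bM_\beta)=x_0^{a+b}M_{\alpha*\beta},
\]
so $\bwq$ is an algebra with identity $x_0^\vep$. Define a linear operator on it by
\[
\bP(x_0^aM_\alpha)=x_0^\vep M_{a\alpha}.
\]
The next proof is the classical argument for freeness \cite{Ca,GK} in recursive form; see also~\cite{Gu}. It rests on the fact that Eqs.~\eqref{eq:qsh} and~\eqref{eq:rb} match term by term.

\begin{theorem}\label{thm:free}
The pair $(\bwq,\bP)$ is the free commutative unitary Rota-Baxter algebra of weight $1$ on $x_0$.
\end{theorem}

\begin{proof}
For $f=x_0^aM_\alpha$ and $g=x_0^bM_\beta$, Eq.~\eqref{eq:rb} for $\bP$ is the image of Eq.~\eqref{eq:qsh} under $\gamma\mapsto x_0^\vep M_\gamma$. So $\bP$ is a Rota-Baxter operator.

Let $(R,Q)$ be a Rota-Baxter algebra of weight $1$ and let $t\in R$. Write $t_a=t^{\theta(a)}$, so that $t_\vep=1$ and $t_at_b=t_{a+b}$. Define a linear map $F:\bfk\calc\to R$ by
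\[
F(\emptyset)=1,\qquad F(a\alpha)=Q(t_aF(\alpha)).
\]
By Eq.~\eqref{eq:rb}, the product $F(a\alpha)F(b\beta)$ equals
\[
Q\big(t_aF(\alpha)F(b\beta)\big)+Q\big(t_bF(a\alpha)F(\beta)\big)+Q\big(t_{a+b}F(\alpha)F(\beta)\big).
\]
By induction on the total length and Eq.~\eqref{eq:qsh}, this is $F(a\alpha*b\beta)$. So $F$ is multiplicative, and $x_0^aM_\alpha\mapsto t_aF(\alpha)$ is an algebra homomorphism sending $x_0$ to $t$. It carries $\bP$ to $Q$ by the definition of $F$.

This homomorphism is unique because $x_0$ generates $\bwq$ as a Rota-Baxter algebra. Indeed, each $x_0^a$ is the identity or a positive power of $x_0$, and $x_0^aM_{b\beta}=x_0^a\,\bP(x_0^bM_\beta)$.
\end{proof}

We now pass to the tensor notation of~\cite{EG,GK}. The {\bf mixable shuffle algebra} $\sha^+(x)=\bigoplus_{k\geq0}\bfk[x]^{\otimes k}$ has the basis
\[
x^{\otimes\mu}=x^{\mu_1}\otimes\cdots\otimes x^{\mu_k},\qquad \mu\in\NN^k,\ k\geq0.
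\]
Its product is given by the recursion~\eqref{eq:qsh}, with the powers of $x$ as letters, $\otimes$ as concatenation, and the product of two powers in place of $a+b$. The algebra $\sha(x)$ is the tensor product algebra $\bfk[x]\otimes\sha^+(x)$, with the operator $P(\mathfrak a)=1\otimes\mathfrak a$.

\begin{theorem}\label{thm:sha}
The maps
\begin{align*}
\wq&\to\sha^+(x),& M_\alpha&\mapsto x^{\otimes\theta(\alpha)},\\
\bwq&\to\sha(x),& x_0^aM_\alpha&\mapsto x^{\otimes\theta(a\alpha)}
\end{align*}
are isomorphisms of algebras and of Rota-Baxter algebras respectively. Hence $\sha(x)$ is free on $x$, and its subalgebra $1\otimes\sha^+(x)$ is a Hopf algebra isomorphic to $\wq$, having $\qsym$ as a Hopf subalgebra and as a Hopf quotient.
\end{theorem}

\begin{proof}
Both maps are bijections of bases. They preserve products because $\theta$ is an isomorphism of monoids, and the second carries $\bP$ to $P$ because $\theta(\vep)=0$. The remaining claims follow from Theorems~\ref{thm:free} and~\ref{thm:phi}, after transporting the Hopf structure of $\wq$.
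\end{proof}

\begin{coro}
The free Rota-Baxter algebra $\sha(x)$ is a Hopf algebra. Its counit is $1$ on the identity and $0$ on every other basis tensor. For $m\in\NN$ and $\mu\in\NN^k$,
\begin{align*}
\Delta\big(x^{\otimes(m,\mu)}\big)&=\sum_{i=0}^k\sum_{p=0}^m\binom mp\,
x^{\otimes(p,\mu_1,\dots,\mu_i)}\otimes x^{\otimes(m-p,\mu_{i+1},\dots,\mu_k)},\\
S\big(x^{\otimes(m,\mu)}\big)&=(-1)^{m+k}\sum_{J\models k}x^{\otimes(m,\,J\circ\mu^r)}.
\end{align*}
\end{coro}

\begin{proof}
By Theorem~\ref{thm:sha}, $\sha(x)\cong\bfk[x]\otimes\wq$. Take the tensor product of the Hopf algebra $\bfk[x]$, with $x$ primitive, and the Hopf algebra of Proposition~\ref{prop:hopf}.
\end{proof}

\end{document}
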